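\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\HS}[1]{\left\lVert#1\right\rVert_{\mathrm{HS}}}

\title{SPDEs driven by standard symmetric $\alpha$-stable cylindrical L\'evy processes:
existence by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bod\'o, Riedle and T\'ybl on the existence of c\`adl\`ag mild solutions to stochastic evolution equations with multiplicative cylindrical $\alpha$-stable noise. The solution is obtained from Banach's fixed point theorem. The main tool is a maximal inequality which bounds the $p$-th moment of a stochastic integral by the $p$-th moment of the pathwise $L^\alpha$-norm of its integrand. We derive it directly from the characteristic function of the noise. The proof needs neither compactness nor analyticity of the semigroup, nor boundedness of the coefficients. It also gives uniqueness and convergence of the Yosida approximations.
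\end{abstract}

\begin{flushleft}
\textbf{\textit{AMS 2010 subject classification:}} 60H15, 60G20, 60G52, 60H05
\end{flushleft}

\section{Introduction}

The standard symmetric $\alpha$-stable cylindrical L\'evy process is the heavy-tailed counterpart of cylindrical Brownian motion. It has no second moments and does not take values in the underlying Hilbert space, so neither the It\^o isometry nor the usual removal of large jumps is directly available. This work is concerned with the equation
\begin{equation}\label{eq:intro}
 \mathrm{d}X(t)=\big(AX(t)+F(X(t))\big)\dd t+G(X(t-))\dd L(t),\qquad X(0)=x_0,
\end{equation}
driven by such a process $L$ of index $\alpha\in(1,2)$. Here $U$ and $H$ are separable Hilbert spaces, $A$ generates a $C_0$-semigroup on $H$, and the coefficients are mappings $F\colon H\to H$ and $G\colon H\to\mathcal{L}_2(U,H)$.

Kosmala and Riedle \cite{KR} first solved equations of this type, for coefficients acting between domains of fractional powers of $-A$. Their proof combines tightness of the Picard iterates, Skorokhod's representation theorem and a Yamada--Watanabe theorem. Bod\'o, Riedle and T\'ybl \cite[Th.\ 6.5]{BRT} then proved the following result. Suppose that the semigroup is a compact, analytic contraction semigroup with $0$ in the resolvent set of $A$, that $F$ and $G$ are bounded and Lipschitz, and that $x_0$ has all moments of order $p<\alpha$. Then \eqref{eq:intro} has a mild solution which has c\`adl\`ag paths and belongs to $\mathcal{C}([0,T],L^p(\Omega,H))$ for every $p<\alpha$. They solve the Yosida approximations by means of \cite{KR}, and extract a limit using compact embeddings, a nonlinear Gronwall inequality with $p\uparrow\alpha$, and the Arzel\`a--Ascoli theorem.

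More recently, Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR} established existence and uniqueness under Lipschitz conditions for arbitrary cylindrical L\'evy processes. They use an adaptive Euler--Peano scheme, the \'Emery topology, quadratic variations of cylindrical integrals and a stochastic Gronwall lemma. Their class of noises is much larger than ours. Our contribution is an elementary proof in the stable case, which includes the moment statement above.

All three works regard a direct fixed point argument as unavailable. In the stable case, the obstacle is the form of the estimate
\begin{equation}\label{eq:old}
 \E\left[\sup_{t\le T}\norm{\int_0^t\Psi\dd L}^p\right]
 \le c\left(\E\left[\int_0^T\HS{\Psi(s)}^\alpha\dd s\right]\right)^{p/\alpha},\qquad p<\alpha,
\end{equation}
from \cite[Co.\ 3]{KR}. It requires a moment of order $\alpha$ and returns only a moment of order $p$, so it cannot be iterated. The obstacle disappears once the exponent is moved inside the expectation:
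\begin{equation}\label{eq:new}
 \E\left[\sup_{t\le T}\norm{\int_0^t\Psi\dd L}^p\right]
 \le \frac{4\alpha}{\alpha-p}\,\E\left[\left(\int_0^T\HS{\Psi(s)}^\alpha\dd s\right)^{p/\alpha}\right].
\end{equation}
The right-hand side is at most a constant times $T^{p/\alpha}\,\E\big[\sup_{s\le T}\HS{\Psi(s)}^p\big]$. The same moment now appears on both sides, and \eqref{eq:intro} can be solved by contraction as in the Gaussian case. We prove \eqref{eq:new} by testing the integral against the function $1-e^{-\norm{x}^2/2}$, which requires no L\'evy measure and no It\^o formula.

The individual devices are classical. Tail estimates for stable integrals go back to Gin\'e and Marcus \cite{GM}, and the cylindrical version \cite[Th.\ 2]{KR} is the closest predecessor of our Lemma \ref{le:tail}. Rosi\'nski and Woyczy\'nski \cite{RW85,RW86} proved moment inequalities for stable integrals and identified $\int_0^\cdot|\Psi|^\alpha\dd s$ as the inner clock of a real-valued one. Stopping this clock and integrating the resulting tail bound is the domination argument of Lenglart \cite{LE}. Averaging a characteristic function against a Gaussian measure is familiar from the proof of the Minlos--Sazonov theorem. The treatment of stochastic convolutions by unitary dilation is due to Hausenblas and Seidler \cite{HS} and is also used in \cite{BRT}. Exponentially weighted norms in fixed point arguments go back to Bielecki.

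Section 2 fixes notation and recalls the stochastic integral. In Section 3 we prove \eqref{eq:new} and extend it to stochastic convolutions. Section 4 contains the existence result, Theorem \ref{thm:main}, and the convergence of the Yosida approximations. The latter is the input from the existence theory on which the Lyapunov criterion and the mild It\^o formula of \cite{BRT} are built; we do not revisit those two results.

\section{Preliminaries}

\subsection{Standard symmetric $\alpha$-stable cylindrical L\'evy processes}

Throughout, $\alpha\in(1,2)$ and $T>0$ are fixed, and $(\Omega,\Sigma,(\F_t)_{t\ge0},P)$ is a filtered probability space satisfying the usual conditions. The spaces $U$ and $H$ are real separable Hilbert spaces, and $\mathcal{L}_2(U,H)$ is the space of Hilbert--Schmidt operators with norm $\HS{\cdot}$. For a c\`adl\`ag process $X$ we write
\[
 X^*(t):=\sup_{s\le t}\norm{X(s)},\qquad X_-(t):=X(t-),\qquad X(0-):=X(0).
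\]
We say that $X$ has \emph{no fixed jumps} if $X(t)=X(t-)$ a.s.\ for each $t$.

Let $L$ be a standard symmetric $\alpha$-stable cylindrical L\'evy process in $U$. This means that the maps $L(t)\colon U\to L^0_P(\Omega,\mathbb{R})$ are linear and continuous, that $(Lu_1,\dots,Lu_n)$ is an $(\F_t)$-L\'evy process for all $u_1,\dots,u_n\in U$, and that $\E[e^{iL(t)u}]=e^{-t\norm{u}^\alpha}$.

Hilbert--Schmidt operators turn $L$ into a genuine process. For each $\Phi\in\mathcal{L}_2(U,H)$ there is an $H$-valued c\`adl\`ag $(\F_t)$-L\'evy process $\Phi L$ with $\langle\Phi L(t),h\rangle=L(t)(\Phi^*h)$ a.s.\ for all $t$ and $h$; see \cite[Th.\ VI.5.2, Pr.\ VI.5.3]{VTC} and \cite[Se.\ 3]{BCJR}. In particular, $\Phi L$ has no fixed jumps. For $s<t$, the increment $\Phi L(t)-\Phi L(s)$ is independent of $\F_s$ and satisfies
\begin{equation}\label{eq:char}
 \E\left[e^{i\langle\Phi L(t)-\Phi L(s),h\rangle}\right]=e^{-(t-s)\norm{\Phi^*h}^\alpha}
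 \qquad\text{for all }h\in H.
\end{equation}

\subsection{Stochastic integration}

A process is called \emph{simple} if it has the form
\begin{equation}\label{eq:simple}
 \Psi=\sum_{i=1}^N\Phi_i\one_{(t_{i-1},t_i]},\qquad 0=t_0<\dots<t_N=T,
\end{equation}
where each $\Phi_i$ is $\F_{t_{i-1}}$-measurable and takes finitely many values in $\mathcal{L}_2(U,H)$. Its integral is
\[
 I(\Psi)(t):=\sum_{i=1}^N\sum_{\Phi}\one_{\{\Phi_i=\Phi\}}\big(\Phi L(t\wedge t_i)-\Phi L(t\wedge t_{i-1})\big),
\]
where $\Phi$ runs through the values of $\Phi_i$.

Let $\I$ be the space of predictable $\mathcal{L}_2(U,H)$-valued processes $\Psi$ with $\int_0^T\HS{\Psi(s)}^\alpha\dd s<\infty$ a.s. For each $\Psi\in\I$ there are simple processes $\Psi_n$ with
\begin{equation}\label{eq:approx}
 \Psi_n\to\Psi\quad P\otimes\mathrm{Leb}\text{-a.e.}
 \qquad\text{and}\qquad
 \int_0^T\HS{\Psi_n(s)-\Psi(s)}^\alpha\dd s\to0\quad\text{a.s.}
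\end{equation}
Indeed, the predictable rectangles generate the predictable $\sigma$-algebra, so we can choose a simple $\Psi_n$ within distance $2^{-n}$ of $\Psi\one_{\{\HS{\Psi}\le n\}}$ in $L^\alpha(P\otimes\mathrm{Leb})$.

The stochastic integral $I(\Psi)=\int_0^\cdot\Psi\dd L$ of Bod\'o and Riedle \cite{BR}, which is the one used in \cite{BRT}, is the limit of $I(\Psi_n)$ uniformly on $[0,T]$ in probability. The existence of this limit also follows from our estimates; see Remark \ref{re:integral}. The following properties pass from simple integrands to the limit. The process $I(\Psi)$ is adapted and c\`adl\`ag, has no fixed jumps, and is linear in $\Psi$. Its restriction to $[0,t]$ depends only on the restriction of $\Psi$ to $[0,t]$. Finally, $BI(\Psi)=I(B\Psi)$ for each bounded operator $B$ from $H$ to a separable Hilbert space.

\section{A maximal inequality}

The main result of this section is inequality \eqref{eq:new}.

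\begin{Thm}\label{thm:max}
Let $0<p<\alpha$ and $c_p:=4\alpha/(\alpha-p)$. Then each $\Psi\in\I$ satisfies
\[
 \E\big[I(\Psi)^*(T)^p\big]\le c_p\,\E\left[\left(\int_0^T\HS{\Psi(s)}^\alpha\dd s\right)^{p/\alpha}\right].
\]
\end{Thm}

We prepare the proof with two lemmata. Define $g(x):=1-e^{-\norm{x}^2/2}$ for $x\in H$.

\begin{Lemma}\label{le:step}
For all $x\in H$, $\Phi\in\mathcal{L}_2(U,H)$ and $0\le s<t$, we have
\[
 \E\big[g\big(x+\Phi L(t)-\Phi L(s)\big)\big]\le g(x)+(t-s)\HS{\Phi}^\alpha .
\]
\end{Lemma}

\begin{proof}
Let $(f_k)$ be an orthonormal basis of $H$. Denote by $\pi_n$ the orthogonal projection onto the span of $f_1,\dots,f_n$, and by $\gamma_n$ the standard Gaussian measure on this span. Then
\[
 g(\pi_ny)=1-\int\cos\langle y,h\rangle\,\gamma_n(\mathrm{d}h)\qquad\text{for all }y\in H.
\]
Put $Y:=\Phi L(t)-\Phi L(s)$. By \eqref{eq:char}, we have $\E[\cos\langle x+Y,h\rangle]=e^{-(t-s)\norm{\Phi^*h}^\alpha}\cos\langle x,h\rangle$. Fubini's theorem, the bound $0\le1-e^{-a}\le a$ for $a\ge0$, and Jensen's inequality give
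\begin{align*}
 \E\big[g(\pi_n(x+Y))\big]-g(\pi_nx)
 &=\int\Big(1-e^{-(t-s)\norm{\Phi^*h}^\alpha}\Big)\cos\langle x,h\rangle\,\gamma_n(\mathrm{d}h)\\
 &\le(t-s)\left(\int\norm{\Phi^*h}^2\,\gamma_n(\mathrm{d}h)\right)^{\alpha/2}.
\end{align*}
The last integral equals $\sum_{k\le n}\norm{\Phi^*f_k}^2\le\HS{\Phi}^2$. Since $g$ is bounded and continuous, the claim follows by letting $\pi_n$ increase to the identity.
\end{proof}

\begin{Lemma}\label{le:tail}
For all $\Psi\in\I$ and $r>0$, we have
\begin{equation}\label{eq:tail}
 P\big(I(\Psi)^*(T)>r\big)\le4\,\E\left[1\wedge\frac{1}{r^{\alpha}}\int_0^T\HS{\Psi(s)}^\alpha\dd s\right].
\end{equation}
\end{Lemma}

\begin{proof}
Replacing $\Psi$ by $\Psi/r$, we may assume $r=1$.

\textit{Step 1:} Let $\Psi$ be of the form \eqref{eq:simple}, and put $M_i:=I(\Psi)(t_i)$ and $a_i:=\int_0^{t_i}\HS{\Psi(s)}^\alpha\dd s$. The random variables $M_{i-1}$, $\Phi_i$ and $a_i$ are $\F_{t_{i-1}}$-measurable. Applying Lemma \ref{le:step} on each of the finitely many events $\{\Phi_i=\Phi\}$ shows that
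\begin{equation}\label{eq:super}
 \E\big[g(M_i)-g(M_{i-1})\,\big|\,\F_{t_{i-1}}\big]\le a_i-a_{i-1}.
\end{equation}
The events
\[
 B_i:=\Big\{a_i\le1,\ \max_{j<i}\norm{M_j}\le1\Big\}\in\F_{t_{i-1}},\qquad i=1,\dots,N,
\]
decrease in $i$. Hence $\kappa:=\sum_{i=1}^N\one_{B_i}$ satisfies $B_i=\{i\le\kappa\}$, and so $a_\kappa\le1\wedge a_N$. Multiplying \eqref{eq:super} by $\one_{B_i}$, summing over $i$ and taking expectations, we obtain
\[
 \E[g(M_\kappa)]\le\E[a_\kappa]\le\E[1\wedge a_N].
\]
If $a_N\le1$ and $\max_i\norm{M_i}>1$, then $\kappa$ is the first index $i$ with $\norm{M_i}>1$, and therefore $g(M_\kappa)>1-e^{-1/2}>1/3$. Consequently,
\[
 P\Big(\max_{i\le N}\norm{M_i}>1\Big)\le P(a_N>1)+3\,\E[g(M_\kappa)]\le4\,\E[1\wedge a_N].
\]
Adding points to the partition changes neither $I(\Psi)$ nor the right-hand side. Along nested partitions with mesh tending to zero, the maximum increases to $I(\Psi)^*(T)$ by right-continuity. This proves \eqref{eq:tail} for simple processes.

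\textit{Step 2:} For $\Psi\in\I$, choose simple processes $\Psi_n$ as in \eqref{eq:approx}. Since $I(\Psi_n)^*(T)\to I(\Psi)^*(T)$ in probability, we have
\[
 P\big(I(\Psi)^*(T)>1\big)\le\liminf_{n\to\infty}P\big(I(\Psi_n)^*(T)>1\big).
\]
The right-hand sides of \eqref{eq:tail} for $\Psi_n$ converge to the one for $\Psi$ by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Put $a:=\int_0^T\HS{\Psi(s)}^\alpha\dd s$. Lemma \ref{le:tail} and Tonelli's theorem yield
\[
 \E\big[I(\Psi)^*(T)^p\big]
 \le4\,\E\left[\int_0^\infty pr^{p-1}\big(1\wedge ar^{-\alpha}\big)\dd r\right]
 =4\Big(1+\frac{p}{\alpha-p}\Big)\E\big[a^{p/\alpha}\big],
\]
where the integral is evaluated by splitting it at $r=a^{1/\alpha}$.
\end{proof}

\begin{Remark}\label{re:integral}
Step 1 above involves only simple processes. Let $(\Psi_n)$ satisfy \eqref{eq:approx}, and let $\Gamma$ be a simple process with values in the unit ball of $\mathcal{L}(H)$. Applied to $\Gamma(\Psi_m-\Psi_n)$, Step 1 shows that $I(\Gamma(\Psi_m-\Psi_n))^*(T)\to0$ in probability as $m,n\to\infty$, uniformly in $\Gamma$. This is the Cauchy condition by which the integral is defined in \cite{BR}. Step 1 also shows that the limit does not depend on the choice of $(\Psi_n)$. Thus we take only the definition of the integral from \cite{BR}.
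\end{Remark}

To pass to convolutions, we use the dilation theorem of Sz.-Nagy \cite[Th.\ I.8.1]{NF}. It states that for each $C_0$-semigroup $(S(t))_{t\ge0}$ of contractions on $H$, there are a separable Hilbert space $\hat H$ containing $H$ as a closed subspace and a unitary $C_0$-group $(\hat S(t))_{t\in\mathbb{R}}$ on $\hat H$ such that $S(t)h=\pi\hat S(t)h$ for all $t\ge0$ and $h\in H$. Here $\pi$ is the orthogonal projection onto $H$. The real case follows from the complex one by complexifying $H$ and regarding the dilation space as a real Hilbert space.

\begin{Corollary}\label{co:conv}
Let $(S(t))_{t\ge0}$ be a $C_0$-semigroup of contractions on $H$. Let $\Psi\in\I$, and let $f$ be an $H$-valued predictable process with paths in $L^\alpha([0,T],H)$. Then
\[
 \int_0^tS(t-s)f(s)\dd s+\int_0^tS(t-s)\Psi(s)\dd L(s),\qquad t\in[0,T],
\]
has an adapted c\`adl\`ag modification $J(f,\Psi)$ with no fixed jumps. For $p\in(1,\alpha)$ and $t\in[0,T]$, it satisfies
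\begin{equation}\label{eq:conv}
 \E\big[J(f,\Psi)^*(t)^p\big]\le C_p\,\E\left[\left(\int_0^t\big(\norm{f(s)}+\HS{\Psi(s)}\big)^\alpha\dd s\right)^{p/\alpha}\right],
\end{equation}
where $C_p:=2^{p-1}(T^{p-p/\alpha}+c_p)$.
\end{Corollary}

\begin{proof}
The first integral is adapted and continuous. By H\"older's inequality, its supremum over $[0,t]$ is at most $T^{1-1/\alpha}(\int_0^t\norm{f(s)}^\alpha\dd s)^{1/\alpha}$. For each $t$, the second integral is a.s.\ equal to
\[
 Z(t):=\pi\hat S(t)M(t),\qquad\text{where }M(t):=\int_0^t\hat S(-s)\Psi(s)\dd L(s).
\]
By strong continuity of $\hat S$, the process $Z$ inherits from $M$ that it is adapted, c\`adl\`ag and without fixed jumps. Moreover, $Z^*(t)\le M^*(t)$ and $\lVert\hat S(-s)\Psi(s)\rVert_{\mathrm{HS}}=\HS{\Psi(s)}$. Theorem \ref{thm:max}, applied in $\hat H$ on the interval $[0,t]$, completes the proof.
\end{proof}

\section{Mild solutions for stochastic evolution equations}

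We consider Equation \eqref{eq:intro} on $[0,T]$ under the following assumptions:
\begin{itemize}
\item[(H1)] $A$ generates a $C_0$-semigroup $(S(t))_{t\ge0}$ of contractions on $H$.
\item[(H2)] There is a constant $K>0$ such that, for all $h_1,h_2\in H$,
\[
 \norm{F(h_1)-F(h_2)}+\HS{G(h_1)-G(h_2)}\le K\norm{h_1-h_2}.
\]
\item[(H3)] $x_0$ is $\F_0$-measurable and $\E[\norm{x_0}^p]<\infty$ for all $p\in(0,\alpha)$.
\end{itemize}
These follow from Assumptions (A1)--(A4) of \cite{BRT}, which were recalled in the introduction.

\begin{Definition}
A mild solution of \eqref{eq:intro} is an adapted c\`adl\`ag process $X$ in $H$ such that, for each $t\in[0,T]$,
\begin{equation}\label{eq:mild}
 X(t)=S(t)x_0+\int_0^tS(t-s)F(X(s))\dd s+\int_0^tS(t-s)G(X(s-))\dd L(s)\quad\text{a.s.}
\end{equation}
\end{Definition}

Let $\D_p$ be the space of adapted c\`adl\`ag processes $X$ in $H$ with $\E[X^*(T)^p]<\infty$, where indistinguishable processes are identified. For $p\ge1$, it is a Banach space with norm $\E[X^*(T)^p]^{1/p}$.

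\begin{Thm}\label{thm:main}
Under (H1)--(H3), Equation \eqref{eq:intro} has a mild solution $X$ with the following properties:
\begin{itemize}
\item[{\rm(a)}] $X$ belongs to $\D_p$ and to $\mathcal{C}([0,T],L^p(\Omega,H))$ for every $p\in(0,\alpha)$;
\item[{\rm(b)}] $X_-$ is a predictable modification of $X$ and also satisfies \eqref{eq:mild};
\item[{\rm(c)}] $X$ is the only mild solution in $\D_p$ for each $p\in(1,\alpha)$. If $F$ and $G$ are bounded, it is the only mild solution.
\end{itemize}
\end{Thm}

\begin{Remark}
In \cite{BRT}, a mild solution is required to be predictable. Predictability and c\`adl\`ag paths must be understood as properties of two modifications of the solution, since already the c\`adl\`ag version of a real stable Ornstein--Uhlenbeck process jumps at totally inaccessible times and is not predictable. Part (b) supplies the predictable modification, so Theorem \ref{thm:main} contains \cite[Th.\ 6.5]{BRT}.
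\end{Remark}

For an adapted c\`adl\`ag process $X$, the processes $F(X_-)$ and $G(X_-)$ are predictable and have bounded paths. By Corollary \ref{co:conv}, we can therefore define
\[
 \Lambda(X):=S(\cdot)x_0+J\big(F(X_-),G(X_-)\big).
\]
Since a c\`adl\`ag path has at most countably many jumps, $X$ is a mild solution if and only if $X=\Lambda(X)$. For $p\in(1,\alpha)$ and $\delta>0$, we equip $\D_p$ with the equivalent norm
\[
 \norm{X}_{p,\delta}:=\left(\sup_{t\in[0,T]}e^{-t/\delta}\,\E\big[X^*(t)^p\big]\right)^{1/p}.
\]

\begin{Lemma}\label{le:contraction}
Let $p\in(1,\alpha)$, and choose $\delta>0$ such that $2C_pK^p\delta^{p/\alpha}\le2^{-p}$. Then $\Lambda$ maps $\D_p$ into itself, and
\[
 \norm{\Lambda(X)-\Lambda(Y)}_{p,\delta}\le\tfrac12\norm{X-Y}_{p,\delta}\qquad\text{for all }X,Y\in\D_p.
\]
\end{Lemma}

\begin{proof}
Put $D:=X-Y$ and fix $t\in(0,T]$. Inequality \eqref{eq:conv} and (H2) give
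\[
 \E\big[(\Lambda(X)-\Lambda(Y))^*(t)^p\big]\le C_pK^p\,\E\left[\left(\int_0^tD^*(s)^\alpha\dd s\right)^{p/\alpha}\right].
\]
Cover $(0,t]$ by the intervals $(t-(j+1)\delta,t-j\delta]$ for integers $0\le j<t/\delta$. Since $D^*$ is non-decreasing and $x\mapsto x^{p/\alpha}$ is subadditive, we have
\[
 \left(\int_0^tD^*(s)^\alpha\dd s\right)^{p/\alpha}
 \le\Bigg(\delta\sum_{0\le j<t/\delta}D^*(t-j\delta)^\alpha\Bigg)^{p/\alpha}
 \le\delta^{p/\alpha}\sum_{0\le j<t/\delta}D^*(t-j\delta)^p .
\]
By definition of the norm, $\E[D^*(t-j\delta)^p]\le e^{t/\delta}e^{-j}\norm{D}_{p,\delta}^p$. As $\sum_{j\ge0}e^{-j}<2$, it follows that
\[
 e^{-t/\delta}\,\E\big[(\Lambda(X)-\Lambda(Y))^*(t)^p\big]
 \le2C_pK^p\delta^{p/\alpha}\norm{D}_{p,\delta}^p\le2^{-p}\norm{D}_{p,\delta}^p,
\]
which is the claimed inequality. Finally, $\Lambda(0)\in\D_p$ by (H1), (H3) and \eqref{eq:conv}, so taking $Y=0$ shows that $\Lambda(X)\in\D_p$.
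\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{le:contraction} and Banach's fixed point theorem, there is exactly one mild solution in $\D_p$ for each $p\in(1,\alpha)$. Since the spaces $\D_p$ decrease in $p$, these solutions coincide. They define a mild solution $X$ which lies in $\D_p$ for all $p\in(0,\alpha)$.

By Corollary \ref{co:conv}, the process $X=\Lambda(X)$ has no fixed jumps. Thus, if $t_n\to t$, then $X(t_n)\to X(t)$ a.s. Since $\norm{X(t_n)-X(t)}\le2X^*(T)$, dominated convergence gives $\E[\norm{X(t_n)-X(t)}^p]\to0$ for every $p\in(0,\alpha)$. This proves (a).

The process $X_-$ is adapted and left-continuous, hence predictable. It is a modification of $X$ because $X$ has no fixed jumps. Its paths have the same left limits as those of $X$ and differ from them at countably many times at most. Hence neither integral in \eqref{eq:mild} changes when $X$ is replaced by $X_-$, which proves (b).

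The first claim in (c) has been shown above. If $F$ and $G$ are bounded, then any mild solution $Y=\Lambda(Y)$ lies in $\D_p$ by \eqref{eq:conv}, and so $Y=X$.
\end{proof}

The same contraction gives the convergence of the Yosida approximations, which is obtained along a subsequence in \cite[Co.\ 6.10]{BRT}. Let $R_n:=n(n\,\mathrm{Id}-A)^{-1}$. By (H1), these operators are contractions and converge strongly to $\mathrm{Id}$. Denote by $X_n$ the solution given by Theorem \ref{thm:main} for the data $R_nF$, $R_nG$ and $R_nx_0$.

\begin{Corollary}
Under (H1)--(H3), we have $\E[(X_n-X)^*(T)^p]\to0$ for every $p\in(0,\alpha)$. In particular, $X_n\to X$ in $\mathcal{C}([0,T],L^p(\Omega,H))$, and a subsequence converges uniformly on $[0,T]$ almost surely.
\end{Corollary}

\begin{proof}
It suffices to consider $p\in(1,\alpha)$. Let $\Lambda_n$ be the map associated with $R_nF$, $R_nG$ and $R_nx_0$. These coefficients satisfy (H2) with the same constant $K$, so Lemma \ref{le:contraction} applies to all $\Lambda_n$ with the same $\delta$. From $X_n-X=(\Lambda_n(X_n)-\Lambda_n(X))+(\Lambda_n(X)-\Lambda(X))$ we obtain
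\[
 \norm{X_n-X}_{p,\delta}\le2\norm{\Lambda_n(X)-\Lambda(X)}_{p,\delta}.
\]
With $Q_n:=R_n-\mathrm{Id}$, we have
\[
 \Lambda_n(X)-\Lambda(X)=S(\cdot)Q_nx_0+J\big(Q_nF(X_-),Q_nG(X_-)\big).
\]
The operators $Q_n$ have norm at most $2$ and converge strongly to $0$. Hence $Q_nx_0\to0$ in $L^p(\Omega,H)$, and $\norm{Q_nF(X_-)}+\HS{Q_nG(X_-)}\to0$ pointwise on $\Omega\times[0,T]$. The latter expression is bounded by $2(\norm{F(0)}+\HS{G(0)}+KX^*(T))$, which has a finite $p$-th moment. The claim follows from \eqref{eq:conv} by dominated convergence, first in time and then on $\Omega$.
\end{proof}

\end{document}
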